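\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\K{{\mathcal K}} \def\cC{{\mathcal C}} \def\cH{{\mathcal H}} \def\cB{{\mathcal B}}
\def\db{{\mathfrak b}} \def\dg{{\mathfrak g}} \def\dh{{\mathfrak h}} \def\dm{{\mathfrak m}}
\def\dn{{\mathfrak n}} \def\dgp{{\mathfrak p}} \def\dq{{\mathfrak q}} \def\ds{{\mathfrak s}}
\def\dt{{\mathfrak t}} \def\du{{\mathfrak u}} \def\dU{{\mathfrak U}}
\def\so{{\mathfrak{so}}} \def\osp{{\mathfrak{osp}}}
\def\bC{{\mathbb C}} \def\bD{{\mathbb D}} \def\bF{{\mathbb F}} \def\bN{{\mathbb N}}
\def\bP{{\mathbb P}} \def\bR{{\mathbb R}} \def\bX{{\mathbb X}} \def\bZ{{\mathbb Z}}
\def\ep{\epsilon} \def\ot{\otimes} \def\px{\partial_x} \def\oD{\overline D} \def\oV{\overline V}
\def\half{{\textstyle\frac12}}
\def\Ext{\operatorname{Ext}} \def\Hom{\operatorname{Hom}} \def\Vect{\operatorname{Vec}}
\def\meno{\medbreak\noindent}

\newtheorem{lemma}{Lemma}[section]
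\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title[Ext groups of tensor density modules]{Ext groups of tensor density modules over the superlines $\bR^{1|1}$, $\bR^{1|2}$, and $\bR^{1|3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be the Lie superalgebra of contact vector fields on $\bR^{1|N}$. For $N=1$, $2$, and~$3$ we compute, in all degrees and at all weights, the cohomology of $\K$ with values in the differential operators between tensor densities. This is the superconformal analog of the theorem of Feigin and Fuchs on $\Vect(\bR)$. For $N=1$ it proves a conjecture of Conley, after a correction which is necessary from degree~2 on, and we also answer his question on the cohomology of pseudodifferential operators. For $N=2$ and~$3$ we obtain the cohomology of all tensor field modules as well, and we find that the Ext groups between densities depend only on the difference of their degrees.
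\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

The modules of differential operators over a line or superline are built from tensor density modules. The ways in which density modules can be glued together, and the obstructions to gluing them, are recorded by the Ext groups between them. For the Lie algebra $\Vect(\bR)$ these groups are known in all degrees. Goncharova computed the cohomology of the density modules \cite{Gon73}, and Feigin and Fuchs that of the modules of operators between them \cite{FF80}.

For the Lie superalgebra $\K$ of contact vector fields on $\bR^{1|N}$, the operator-valued cohomology has so far been found only in low degrees. The first cohomology was computed in \cite{Co09, BBBBK} for $N=1$, in \cite{BF08} for $N=2$, and in \cite{BBO10} for $N\ge3$. For $N=1$, Conley \cite{Co09} also obtained part of the second cohomology. He conjectured analogs of the theorems of Goncharova and Feigin--Fuchs (his Conjectures~1 and~2), and he asked for the cohomology of a larger family of modules made from pseudodifferential operators. There is recent work on the finite dimensional subalgebra $\osp_{2|2}$ \cite{BM26}, but we know of no computation for $\K$ itself in degrees above~2.

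We solve the problem for $N\le3$. Write $\Ext^n(\lambda,p)$ for the $n$th Ext group from the densities of degree $\lambda$ to those of degree $\lambda+p$, relative to the affine subalgebra; the absolute cohomology is determined by it. For $N=1$ we prove Conley's Conjecture~2 with one change. Where it predicts two exceptional values of $\lambda$ there are in fact $n+1$, and we give them explicitly. For $N=2$ and~$3$ there are no exceptional values. For $N=2$, $\Ext^n(\lambda,p)$ is non-zero exactly for the integers $p$ with $\binom{n+1}2\le p<\binom{n+2}2$, and for $N=3$ it is non-zero exactly for $p=n/2$ and $p=3n/2$.

For $N=1$ we use the resolution of the trivial Neveu--Schwarz module by Verma modules \cite{As97, IK03}. Conjecture~1 follows from it at once and we do not regard it as new; see also \cite{RF82}. The use of such resolutions with density coefficients goes back to Feigin and Fuchs; see \cite{Mi09}. It requires product formulas for the action of singular vectors, of a kind known from the study of fusion rules \cite{FF90, IK01}. We give a short proof of the formulas needed.

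For $N=2$ and~$3$ we use no singular vectors. Instead we combine the spectral flow \cite{SS87} with reflections of the Borel subalgebra, in the manner of Demazure \cite{De76} and Penkov \cite{Pe90}. This first gives analogs of Goncharova's theorem. The one for $N=2$ corresponds to the ``$3,5,7,\ldots$'' resolution of \cite{FSST}; we have not found the one for $N=3$ in the literature. We then apply the flow at both points of a two-point module to obtain the vanishing theorem from which the Ext groups follow. The argument needs 1-dimensional odd root spaces, and we make no claims for $N\ge4$.

The contents are as follows. Section~\ref{DOG} defines the modules, and Section~\ref{Coho} reduces their cohomology to that of a nilpotent subalgebra. Section~\ref{Main} states the main results. In Section~\ref{Apps} we apply them to Conley's question, to conformally relative cohomology, and to modules of finite length. Sections~\ref{Proofs1} and~\ref{Proofs2} contain the proofs for $N=1$ and for $N=2,3$, respectively.

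\section{Differential operators on $\bR^{1|N}$} \label{DOG}

All spaces are complex, $\bN$ contains~$0$, and $N$ is $1$, $2$, or~$3$. Cohomology means the sum of its even and odd parts. We allow odd equivalences, and so we do not record parity reversals. Exterior powers are taken in the super sense.

\subsection{Contact vector fields}
Let $R:=\bC[x,\xi_1,\ldots,\xi_N]$, and let $\dm$ be the ideal of the origin. Put $\omega:=dx+\sum\xi_id\xi_i$ and $\oD_i:=\partial_{\xi_i}-\xi_i\px$, and write $F'$ for $\px F$. The Lie superalgebra $\K$ consists of the fields
$$ \bX(F):=F\px-\half(-1)^{|F|}\textstyle\sum_i\oD_i(F)\oD_i,\qquad F\in R. $$
Allowing negative powers of $x$ gives $\hat\K$. The eigenvalues of $e_0:=\bX(x)$ are called {\em weights\/}. Thus $\bX(x^n\xi^I)$ has weight $n+|I|/2-1$. We set
$$ \du:=\K_{<0},\quad \dg_0:=\K_0=\bC e_0\oplus\so_N,\quad \dn:=\K_{>0},\quad \dt:=\K_{\le0},\quad \dgp:=\K_{\ge0}. $$
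Here $\dt$ is the {\em affine subalgebra\/} and $\dgp$ is the stabilizer of the origin. Since $N\le3$, we also have $\dn=\hat\K_{>0}$.

For $N=1$ we use the basis $e_{n-1}:=\bX(x^n)$, $e_{n-1/2}:=2\bX(\xi x^n)$. For $a,b\in\bZ$ and $r,s\in\half+\bZ$ its brackets are
$$ [e_a,e_b]=(b-a)e_{a+b},\quad [e_a,e_r]=(r-a/2)e_{a+r},\quad [e_r,e_s]=2e_{r+s}. $$

\subsection{Tensor field modules}
Let $E$ be a finite dimensional irreducible $\dg_0$-module, with $\dn$ acting by zero. The {\em tensor field module\/} $\bF(E)=R\ot E$ is the polynomial part of the module coinduced from $\dgp$. If $E$ is the $\so_N$-trivial line $\bC_\lambda$ of weight $\lambda$, this is the {\em tensor density module\/} $\bF(\lambda)=R\omega^\lambda$, on which $\bX(F)$ acts by $\bX(F)+\lambda F'$.

\meno{\bf Definition.} {\em Let $V(E)$ be the $\hat\K$-module obtained from\/ $\bF(E)$ by admitting all complex powers of $x$. Write $V(\Delta)$ for $V(\bC_\Delta)$, $V^\bZ(\Delta)$ for its part with integral powers, and $\oV(\Delta)$ for the $\K$-module $V^\bZ(\Delta)/\bF(\Delta)$.}

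\medbreak
The Berezin residue, that is, the coefficient of $x^{-1}\xi_1\cdots\xi_N$, is a $\hat\K$-invariant functional on $V(1-N/2)$. It identifies the restricted dual of $\bF(\lambda)$ with $\oV(1-N/2-\lambda)$.

For $N=1$, $V(\Delta)$ has the basis $v^0_w:=\omega^\Delta x^{w-\Delta}$, $v^1_w:=\omega^\Delta\xi x^{w-\Delta-1/2}$, where $w\in\bC$ is the weight. For $a\in\bZ$ and $r\in\half+\bZ$,
\begin{equation} \label{action}
e_av^m_w=\bigl(w+a\Delta+\half am\bigr)v^m_{w+a},\quad e_rv^0_w=(w+2r\Delta)v^1_{w+r},\quad e_rv^1_w=v^0_{w+r}.
\end{equation}
Superscripts $m$ are read modulo~2.

\subsection{Differential and pseudodifferential operators}
Let $\bD(\lambda,p)$ be the module of polynomial differential operators from $\bF(\lambda)$ to $\bF(\lambda+p)$. Throughout the paper we associate to it the parameters
\begin{equation} \label{params}
\Delta:=1-N/2-\lambda,\qquad y:=\lambda+p.
\end{equation}

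For $N=1$ we also use the pseudodifferential operators of \cite{Co09}. For $z\in\bC$, the symbols $\oD^z_0$ and $\oD^z_1$ are $\px^{z/2}$ and $\px^{(z-1)/2}\oD$, up to constant factors. They are composed with functions by the Leibniz rule.

\meno{\bf Definition.} {\em For $q\in\bC$ and $\ell\in\bZ_2$, let $\Psi_{q,\ell}(\lambda,p)$ be the $\K$-module spanned by the operators $\omega^pF\oD^{2q+j}_{\ell+j}$ with $F\in R$ and $j\in\bN$, taken modulo operators of lower order. It is filtered by $j$, with symbol modules\/ $\bF(p-q-j/2)$. A\/ {\em segment\/} is a subquotient obtained by restricting $j$ to a finite or infinite interval. It is\/ {\em mixed\/} if it contains both $\oD^0_0$ and $\oD^{-1}_1$.}

\medbreak
Thus $\Psi_{0,0}(\lambda,p)\cong\bD(\lambda,p)$. A mixed segment is the direct sum of two unmixed ones: its differential operators and its operators of negative order.

\section{Cohomology} \label{Coho}

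Relative cohomology is computed from the usual cochains, $C^n(\dg,\dh;W)=\Hom_\dh(\Lambda^n(\dg/\dh),W)$. For a subalgebra $\dh$ of $\K$ we put
$$ \Ext^n_{\K,\dh}(\lambda,p):=H^n\bigl(\K,\dh;\Hom(\bF(\lambda),\bF(\lambda+p))\bigr). $$
If $\dh\supset\dt$, the coefficients may be replaced by $\bD(\lambda,p)$. Indeed, every linear map is a formal differential operator, and one which is a weight vector annihilated by a power of $\px$ has finite order.

\subsection{Reduction to the fiber}
Call a $\K$-module $W$ {\em geometric\/} if as a $\dt$-module it is $R\ot E$, where $E$ is a direct sum of finite dimensional irreducible $\dg_0$-modules, and $\dm\ot E$ is $\dgp$-invariant. Its {\em fiber\/} is the $\dgp$-module $W(0):=W/(\dm\ot E)$. The modules $\bF(E)$ and $\bD(\lambda,p)$ and all segments are geometric, because the $\oD_i$ commute with $\du$. For a $\dgp$-module $M$, write
$$ \cH^n(M):=H^n(\dgp,\dg_0;M). $$
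The next lemma is a standard form of Shapiro's lemma; compare \cite{Fu86}.

\begin{lemma} \label{fiber}
If\/ $W$ is geometric, then $H^\bullet(\K,\dt;W)\cong\cH^\bullet(W(0))$ and $H^\bullet(\K,W)\cong H^\bullet(\dg_0)\ot\cH^\bullet(W(0))$.
\end{lemma}

\meno{\it Proof.\/}
Restricting cochains to $\dgp$ and projecting their values to $W(0)$ is a map of complexes. If $\du$ acts locally nilpotently on $L$, Taylor expansion shows that $\Hom_\du(L,W)\to\Hom(L,W(0))$ is bijective. Taking $L=\Lambda^a(\K/\dt)$ and passing to $\dg_0$-invariants gives the first statement.

For the second, $H^b(\du,\Hom(L,W))=0$ for $b>0$. For finite dimensional $L$ this follows from the Poincar\'e lemma $H^b(\du,R)=0$. Our $L$ is an increasing union of finite dimensional submodules, along which restriction is surjective on cochains and on $H^0$, so the vanishing passes to the limit. Hence $H^b(\dt,\Hom(L,W))\cong H^b(\dg_0,\Hom(L,W(0)))$. Comparing the Hochschild--Serre spectral sequences of $(\K,\dt)$ and $(\dgp,\dg_0)$ gives $H^\bullet(\K,W)\cong H^\bullet(\dgp,W(0))$. Finally, $\dgp=\dg_0\ltimes\dn$ with $\dg_0$ reductive. $\Box$

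\begin{lemma} \label{fibers}
\begin{enumerate}
\item[(a)] The fiber of\/ $\bD(\lambda,p)$ is $\oV(\Delta)\ot\bC_y$.
\item[(b)] For $N=1$, the fiber of an unmixed segment of\/ $\Psi_{q,\ell}(\lambda,p)$ is the subquotient of\/ $V(\Delta)\ot\bC_y$ spanned by the $v^{\ell+j+1}_w$ with $w+y=p-q-j/2$, where $j$ runs over the interval defining the segment.
\end{enumerate}
\end{lemma}

\meno{\it Proof.\/}
Sending an operator $T$ to the functional $f\mapsto(Tf)(0)$ and applying the residue pairing gives~(a). For $N=1$ this map takes $\px^s$ to $s!\,\xi x^{-s-1}$ and $\px^s\oD$ to $s!\,x^{-s-1}$, up to signs independent of $s$. The matrix entries of $\dn$ on the fiber are polynomial in $s$. Therefore for all $s\in\bC$, those leading from $s$ to $s-k$ are $s(s-1)\cdots(s-k+1)$ times the corresponding entries of $V(\Delta)$. In an unmixed segment these factors are non-zero, and they are removed by rescaling the basis. $\Box$

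\subsection{The minimal complex} \label{Minimal}
Since $\dn$ is positively graded, the trivial module has a minimal graded free resolution with terms $\dU(\dn)\ot H_i(\dn)$. We choose it to be $O_N$-equivariant. Its differential maps $H_{i+1}(\dn)$ injectively into $\dn\,\dU(\dn)\ot H_i(\dn)$. For any $\dg_0$-semisimple $\dgp$-module $M$, $\cH^\bullet(M)$ is then the cohomology of the complex
$$ \cC^i(M):=\Hom_{\dg_0}(H_i(\dn),M). $$
This complex is an exact functor of $M$, and the entries of its differential are given by fixed elements of $\dU(\dn)$.

\subsection{The two-point module} \label{Two}
Let $W(E_1,E_2)$ be obtained from the $\K$-module $\bF(E_1)\ot\bF(E_2)$ by admitting all complex powers of $x_2-x_1$. The functions
$$ Z:=x_2-x_1-\textstyle\sum_i\xi^{(1)}_i\xi^{(2)}_i,\qquad \eta_i:=\xi^{(2)}_i-\xi^{(1)}_i $$
are $\du$-invariant. Using them as coordinates on the second factor, we see that $W(E_1,E_2)$ is geometric with respect to the first, with fiber $V(E_2)\ot E_1$. Exchanging the two points, with $Z^s\mapsto e^{i\pi s}Z^s$, is a $\K$-equivalence from $W(E_1,E_2)$ to $W(E_2,E_1)$. Hence Lemma~\ref{fiber} gives:

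\begin{lemma} \label{swap}
$\cH^\bullet(V(E_2)\ot E_1)\cong\cH^\bullet(V(E_1)\ot E_2)$.
\end{lemma}

\section{The main results} \label{Main}

For $j,n\in\bZ$, define
$$ h_j:=j(j+1)/4,\qquad T_n:=n(n+1)/2. $$
Note that $h_{2n-1}=n^2-n/2$ and $h_{2n}=n^2+n/2$.

For $N\ge2$, put $\theta^\pm:=(\xi_1\pm i\xi_2)/\sqrt2$, and let $H\in\so_N$ act on $\theta^\pm$ by $\pm1$. The eigenvalues of $H$ are called {\em charges\/}. Let $\bC_{h,k}$ be the line of weight $h$ and charge $k$. For $N=3$, let $L_l(h)$ be the irreducible $\dg_0$-module of weight $h$ and dimension $2l+1$.

\begin{thm} \label{Gonch}
For $n\ge1$, the $\dg_0$-module $H_n(\dn)$ is
\begin{enumerate}
\item[(a)] $\bC_{h_{2n-1}}\oplus\bC_{h_{2n}}$ for $N=1$;
\item[(b)] $\bigoplus_{k=-n}^n\bC_{T_n-k^2/2,\,k}$ for $N=2$;
\item[(c)] $\bigoplus_{l=0}^nL_l\bigl(l(n-l)+n/2\bigr)$ for $N=3$.
\end{enumerate}
Thus $H^n(\K,\dt;\bF(E))$ is $\bC$ if $E$ is one of these summands, and~$0$ otherwise.
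\end{thm}

The next two theorems give the Ext groups.

\begin{thm} \label{Ext1}
Let $N=1$. If $p\notin\bN/2$, then $\Ext^\bullet_{\K,\dt}(\lambda,p)=0$. If $p\in\bN/2$, define $n\in\bN$ by $h_{2n}\le p<h_{2n+2}$.
\begin{enumerate}
\item[(a)] For $p<h_{2n+1}$ and all $\lambda$, $\Ext^n_{\K,\dt}(\lambda,p)$ is 1-dimensional and the other groups are~$0$.
\item[(b)] For $p\ge h_{2n+1}$, all the groups are~$0$ unless $p-h_{2n+1}\in\bZ$ and $\lambda$ is one of the $n+1$ distinct numbers
$$ \frac14-\frac p2+\frac k8\sqrt{8p+5-k^2},\qquad k=-2n,\ -2n+4,\ \ldots,\ 2n. $$
In these cases $\Ext^n_{\K,\dt}(\lambda,p)$ and $\Ext^{n+1}_{\K,\dt}(\lambda,p)$ are 1-dimensional and the other groups are~$0$.
\end{enumerate}
\end{thm}

\begin{thm} \label{Ext23}
Let $n\in\bN$ and $\lambda\in\bC$.
\begin{enumerate}
\item[(a)] For $N=2$, $\dim\Ext^n_{\K,\dt}(\lambda,p)$ is~$1$ if $p=T_n$, $2$ if $p$ is an integer with $T_n<p<T_{n+1}$, and~$0$ otherwise.
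\item[(b)] For $N=3$, $\dim\Ext^n_{\K,\dt}(\lambda,p)$ is~$1$ if $p=n/2$ or $p=3n/2$, and~$0$ otherwise.
\end{enumerate}
\end{thm}

\meno{\bf Remarks.}
By Lemma~\ref{fiber}, the Poincar\'e polynomial of $H^\bullet(\K,\bD(\lambda,p))$ is that of $\Ext^\bullet_{\K,\dt}(\lambda,p)$ multiplied by $1+t$, $(1+t)^2$, or $(1+t)(1+t^3)$, for $N=1$, $2$, or~$3$. In degree~1 this agrees with \cite{Co09, BF08, BBO10}.

At $n=1$, Theorem~\ref{Ext1}b gives Conley's values: $\lambda=0$ and $-5/2$ for $p=3$, and $4\lambda=-7\pm\sqrt{33}$ for $p=4$. His Conjecture~2 allows two values for every $n$. It first fails at $n=2$ and $p=15/2$, where the values are $0$, $-7/2$, and $-7$.

\medbreak
Theorem~\ref{Ext1} is a case of a result on pseudodifferential operators. For $N=1$, put $c:=\lambda+p/2-1/4$ as in \cite{Co09}. By~(\ref{params}), $\Delta-y=-2c$ and $\Delta+y=p+\half$.

\meno{\bf Definition.} {\em Let $\phi_0:=\Delta-y$, and for $k\ge1$ let
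$$ \phi_k:=(\Delta-y)^2-\frac{k^2}2(\Delta+y)+\frac{k^2(k^2-1)}{16}=4c^2-\frac{k^2(8p+5-k^2)}{16}. $$
Let $A_{-1}:=1$, and for $n\in\bN$ let}
$$ A_n:=\prod_{0\le k\le2n,\ \ k\equiv2n\ (\mathrm{mod}\ 4)}\phi_k,\qquad B_n:=\phi_1\phi_3\cdots\phi_{2n+1}. $$

\begin{thm} \label{PsiThm}
Let $N=1$, and let $W$ be an unmixed segment of\/ $\Psi_{q,\ell}(\lambda,p)$. If $2(p-q)\notin\bZ$, then $H^\bullet(\K,\dt;W)=0$. Otherwise, let $m_n\in\bZ_2$ be the class of $2(p-q)+\ell+n+1$. Form the complex with basis $f_0,f_1,\ldots$, with $f_j$ in degree $\lceil j/2\rceil$, whose differential from $(f_{2n-1},f_{2n})$ to $(f_{2n+1},f_{2n+2})$ is
$$ \binom{A_n}{B_n}\bigl(A_{n-1},\,-1\bigr)\ \text{ if }m_n=0,\qquad \binom{1}{A_n}\bigl(B_{n-1},\,-A_{n-1}\bigr)\ \text{ if }m_n=1. $$
For $n=0$ the row vector is to be omitted. Then $H^\bullet(\K,\dt;W)$ is the cohomology of the subquotient spanned by those $f_j$ for which\/ $\bF(h_j)$ is a symbol module of\/ $W$.
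\end{thm}

\section{Applications} \label{Apps}

\subsection{The parabola picture} \label{Parabolas}
Let $N=1$. The question in Section~7.2 of \cite{Co09} asks for $H^\bullet(\K,\Psi_{q,\ell}(\lambda,p))$. The curves $\phi_k=0$ with $k\ge1$ are parabolas in the $(c,p)$-plane, and $\phi_0=0$ is their common axis. Two of these curves, $\phi_k=0$ and $\phi_{k'}=0$, meet exactly where
\begin{equation} \label{meet}
8p+5=k^2+k'^2,\qquad 8c=\pm kk'.
\end{equation}
Define $\ep_i:=1$ if $m_i=0$ and $A_i=B_i=0$, and $\ep_i:=0$ otherwise. Put $\ep_{-1}:=0$.

\begin{cor} \label{Question}
Suppose that $\Psi_{q,\ell}(\lambda,p)$ is unmixed. Its cohomology is~$0$ unless $p-q\in\bN/2$. In that case define $n$ by $h_{2n}\le p-q<h_{2n+2}$. The Poincar\'e polynomial of $H^\bullet(\K,\dt;\Psi_{q,\ell}(\lambda,p))$ is
$$ \Pi(t)+(1+t)\sum_{i<n}(\ep_i+\ep_{i-1})t^i. $$
If $p-q<h_{2n+1}$, then $\Pi=t^n$. If $p-q\ge h_{2n+1}$, then $\Pi=t^n+t^{n+1}$ when either $\ep_{n-1}=1$ or both $m_n=0$ and $A_n=0$, and $\Pi=0$ otherwise. For the absolute cohomology, multiply by $1+t$.
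\end{cor}

\meno{\it Proof.\/}
In Theorem~\ref{PsiThm} we keep the $f_j$ with $h_j\le p-q$. The differential in degree $i<n$ has rank $1-\ep_i-\ep_{i-1}$. In degree $n$ it is absent if $p-q<h_{2n+1}$, and otherwise it consists of the first row of its matrix. $\Box$

\medbreak
In the mixed case, Theorem~\ref{PsiThm} applies to each of the two summands.

\meno{\it Proof of Theorem~\ref{Ext1}.\/}
Take $q=\ell=0$. If $\ep_i=1$, then~(\ref{meet}) gives $8p+5\le(2i)^2+(2i+1)^2$, so $p<h_{2i}$. Hence $\ep_i=0$ for all $i\le n$. Since $2h_{2n+1}\equiv n+1$ modulo~2, the condition $m_n=0$ means that $p-h_{2n+1}\in\bZ$. The zeros of $A_n$ are $8c=k\sqrt{8p+5-k^2}$ for the listed $k$. They are distinct because $8p+5>2(2n)^2$. $\Box$

\subsection{Conformally relative cohomology}
Let $N=1$, and let $\ds\cong\osp_{1|2}$ be the span of $e_{-1},\ldots,e_1$.

\begin{prop} \label{srel}
Let $W$ be geometric, and let $Y$ be the cokernel of $e_{1/2}$ as a map from weight~$0$ to weight~$\half$ in $W(0)$. Then $H^n(\K,\ds;W)\cong H^n(\K,\dt;W)$ for $n\ne1,2$, and there is an exact sequence
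$$ 0\to H^1(\K,\ds;W)\to H^1(\K,\dt;W)\to Y\to H^2(\K,\ds;W)\to H^2(\K,\dt;W)\to0. $$
\end{prop}

\meno{\it Proof.\/}
Use the Hochschild--Serre spectral sequence with first term $E_1^{ab}=H^b(\ds,\dt;\Hom(\Lambda^a(\K/\ds),W))$. As in Lemma~\ref{fiber}, this is the weight zero part of $\Ext^b(\Lambda^a(\K/\ds),W(0))$ over $\dU(\ds\cap\dn)=\bC[e_{1/2}]$. The module $\K/\ds$ is free over this Hopf algebra, hence so is $\Lambda^a(\K/\ds)$ for $a>0$. Thus the only term off the row $b=0$ is $E_1^{01}=Y$. $\Box$

\medbreak
In particular, all $\dt$-relative classes of degree $n\ge2$ are $\ds$-relative, as both of Conley's conjectures assert. For $W=\bF(\lambda)$, $Y$ is non-zero only at $\lambda=\half$. For $W=\bD(\lambda,p)$, $Y=0$ unless $c=0$ and $p\in\half+\bN$, when $Y=\bC$. In these cases $f_1$ is a cocycle mapping onto $Y$ if $p\le5/2$, while $\Ext^1_{\K,\dt}=0$ if $p\ge7/2$. So in passing from $\dt$ to $\ds$, $\Ext^1$ loses one dimension in the former case and $\Ext^2$ gains one in the latter. This determines all the groups $\Ext^n_{\K,\ds}(\lambda,p)$.

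\subsection{Modules of finite length}
A $\dt$-split module composed of $\bF(\lambda_1),\ldots,\bF(\lambda_r)$ is given by a triangular matrix of $\dt$-relative 1-cochains $\psi_{ab}$ solving the cup equation $\partial\psi_{ab}+\sum_k\psi_{ak}\cup\psi_{kb}=0$; see \cite{Co09}.

\begin{cor}
Let $P$ be $19/2$, $5$, or~$3$, for $N=1$, $2$, or~$3$. Any solution of the cup equation in the range $0<\lambda_a-\lambda_b\le P$ extends to a representation of $\K$, which is unique up to equivalence.
\end{cor}

\meno{\it Proof.\/}
Induct on $\lambda_a-\lambda_b$. The obstruction to the next entry lies in $\Ext^2_{\K,\dt}$, and its ambiguity up to conjugation lies in $\Ext^1_{\K,\dt}$. Both vanish for $p>P$. $\Box$

\section{Proofs for $N=1$} \label{Proofs1}

\subsection{The resolution}
Here $\hat\K$ is the Neveu--Schwarz algebra at central charge zero. A weight vector is {\em singular\/} if it is annihilated by $\hat\K_{<0}$. The Verma module $M(h)$ is generated freely over $\dU(\dn)$ by a singular vector $v$ of weight $h$. We quote the structure of $M(0)$, which is the case $(2,4)$ of the minimal series.

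\begin{thm} \label{BGG} {\rm\cite{As97, IK03}}
For each $j\in\bN$, $M(0)$ contains a singular vector $w_j$ of weight $h_j$, generating a submodule $M_j\cong M(h_j)$. We have $M_0/(M_1+M_2)=\bC$, and $M_{2n-1}\cap M_{2n}=M_{2n+1}+M_{2n+2}$ for $n\ge1$.
\end{thm}

Thus $\cdots\to M_3\oplus M_4\to M_1\oplus M_2\to M_0$ is a minimal free resolution of $\bC$, the last map being $(a,b)\mapsto a-b$ and the others $(a,b)\mapsto(a-b,a-b)$. This proves Theorem~\ref{Gonch}a.

We write $i\to j$ if $\lceil j/2\rceil=\lceil i/2\rceil+1$, and in that case define $S_{ji}\in\dU(\dn)$ by $w_j=S_{ji}w_i$. It is odd, and $S_{ji}v$ is singular in $M(h_i)$.

Recall that the pure power of $e_{1/2}$ occurs in every singular vector $Sv\ne0$ (compare \cite{As97}). To see this, write $S=\sum u_ke_{1/2}^k$ with $u_k\in\dU(\K_{\ge3/2})$, and take $k$ maximal with $u_k\ne0$. If $u_k$ is not a scalar, take $r$ maximal with $u_k\in\dU(\K_{\ge r})$. The coefficient of $e_{1/2}^{k+2}v$ in $e_{1-r}Sv$ arises only from $[e_{1-r},e_r]$, a non-zero multiple of $e_1=e_{1/2}^2$. It is therefore a non-zero multiple of the derivative of $u_k$ with respect to $e_r$, contradicting singularity. Hence we may normalize the $w_j$ so that in each $S_{ji}$ the pure power of $e_{1/2}$ has coefficient~1.

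\subsection{The matrix entries}
For $i\to j$, define polynomials $P^m_{ji}(\Delta,y)$ by
$$ S_{ji}\,v^m_{h_i-y}=P^m_{ji}(\Delta,y)\,v^{m+1}_{h_j-y}. $$

\begin{lemma} \label{Pprops}
\begin{enumerate}
\item[(a)] For $m=0,1$, $P^m_{ji}$ has degree $d=h_j-h_i+\half-m$, and its part of top degree is $(\Delta-y)^d$.
\item[(b)] $P^m_{ji}(y,\Delta)=(-1)^dP^m_{ji}(\Delta,y)$.
\item[(c)] If $i\to j$ and $i'\to j'$, then
\begin{equation} \label{star}
P^m_{ji}(\Delta,h_{i'})\,P^{m+1}_{j'i'}(\Delta,h_j)=P^m_{j'i'}(\Delta,h_i)\,P^{m+1}_{ji}(\Delta,h_{j'}).
\end{equation}
\end{enumerate}
\end{lemma}

\meno{\it Proof.\/}
By~(\ref{action}), the pure power of $e_{1/2}$ contributes $(\Delta-y)^d$ plus lower terms, and monomials containing some $e_r$ with $r\ge3/2$ contribute only lower terms. This is~(a).

As a $\K$-module, $M(h_i)$ is induced from $\dt$. Therefore in any $\K$-module, $S_{ji}$ maps $\du$-invariants of weight $h_i$ to $\du$-invariants. In the module $W(\bC_y,\bC_\Delta)$ of Section~\ref{Two}, the $\du$-invariants are spanned by the $Z^s$ and $\eta Z^s$, which project to the $v^0_w$ and $v^1_w$ in the fiber. So $S_{ji}$ acts on them by $P^m_{ji}(\Delta,y)$. Exchanging the points gives~(b) up to a constant, which is fixed by~(a).

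For~(c), let a bar denote the automorphism of $\hat\K$ taking $e_a$ to $-e_{-a}$ for $a\in\bZ$, and $e_r$ to $\sqrt{-1}\,e_{-r}$ for $r\notin\bZ$. Put $S=S_{ji}$ and $T=S_{j'i'}$. Let $\overline M$ be the twist of $M(h_{i'})$ by the bar, with generator $\bar v$ of weight $-h_{i'}$. Then $\dn$ annihilates $\bar v$ and $\overline T\bar v$, while $\hat\K_{<0}$ annihilates $v$ and $Sv$ in $M(h_i)$. Hence
$$ S\overline T(v\ot\bar v)=Sv\ot\overline T\bar v=-\overline TS(v\ot\bar v). $$
By the Poincar\'e--Birkhoff--Witt theorem, the annihilator of $v\ot\bar v$ is the left ideal generated by $e_0-h_i+h_{i'}$. Thus $S\overline T=-\overline TS$ on vectors of weight $h_i-h_{i'}$ in every $\hat\K$-module.

Apply this to $v^m_{h_i-h_{i'}}$. The barred operators act on the vectors $v^0_{-w}$ and $-\sqrt{-1}\,v^1_{-w}$ by the formulas~(\ref{action}). This gives~(\ref{star}) up to a constant, and both sides are monic in $\Delta$. $\Box$

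\begin{prop} \label{products}
For $n\in\bN$,
$$ P^0_{2n+1,2n}=A_n,\quad P^1_{2n+1,2n}=A_{n-1},\quad P^0_{2n+2,2n}=B_n,\quad P^1_{2n+2,2n}=A_nA_{n-1}. $$
\end{prop}

\meno{\it Proof.\/}
Write $Q^m_{ji}$ for the right sides, where $i=2n$. They satisfy parts~(a) and~(b) of Lemma~\ref{Pprops}. We first check that they satisfy~(\ref{star}). Since $\phi_k(\Delta,h_b)=(\Delta-h_{b+k})(\Delta-h_{b-k})$ for $k\ge1$, we have
$$ Q^m_{ji}(\Delta,h_b)=\prod_{k\in K}(\Delta-h_{b+k}), $$
where $K=K^m_{ji}$ is a symmetric set of integers in $[-2n-1,2n+1]$, all of the same parity. Put $g_b:=z^{2b+1}+z^{-2b-1}$ and $\chi^m_{ji}:=\sum_{k\in K}z^{2k}$. Then $\chi^m_{ji}g_b=\sum_Kg_{b+k}$. As $g_b=g_{-1-b}$ and $h_b=h_{-1-b}$, this Laurent polynomial determines the roots of $Q^m_{ji}(\Delta,h_b)$. Summing geometric series in the four cases gives
$$ 2\chi^m_{ji}=\frac{g_j-g_i}{(z-z^{-1})(z^2-z^{-2})}+(-1)^m\frac{g_j+g_i}{(z+z^{-1})(z^2+z^{-2})}. $$
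It follows that $\chi^m_{ji}g_{i'}+\chi^{m+1}_{j'i'}g_j$ is $g_jg_{j'}-g_ig_{i'}$ times a function of $m$ and $z$. It is therefore symmetric in the two arrows, which is~(\ref{star}) for $Q$.

Now induct on $n$. For $n=0$, $S_{10}=e_{1/2}$ and $S_{20}=e_{1/2}^3-\half e_{3/2}$, and the result follows from~(\ref{action}). Let $n\ge1$, fix $j$, and drop the subscripts $ji$. Every $b$ with $0\le b\le2n$ is reached from~$0$ by arrows for which the result is known. Dividing~(\ref{star}) for $P$ by~(\ref{star}) for $Q$ along these arrows, we obtain rational functions $\rho^0$ and $\rho^1$, equal to~1 at infinity, such that
\begin{equation} \label{ratio}
P^m(\Delta,h_b)=\rho^{m+\lceil b/2\rceil}(\Delta)\,Q^m(\Delta,h_b)\qquad(0\le b\le2n).
\end{equation}

Suppose that $\rho^{m+n}$ has a pole. It is a root of $Q^m(\Delta,h_b)$ for both $b=2n-1$ and $b=2n$. So it is some $h_a$ with $a\in\bN$, and for both values of $b$, either $a-b$ or $-1-a-b$ lies in $K$. By parity, the second alternative holds for one of them, which forces $a\le1$. Thus all poles of $\rho^0$ and $\rho^1$ lie in $\{h_0,h_1\}$.

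Again by parity, the roots of $Q^m(\Delta,h_{2n})$ are simple. So at our pole $P^m(h_a,h_{2n})\ne0=Q^m(h_a,h_{2n})$. By symmetry, $P^m(h_{2n},h_a)\ne0=Q^m(h_{2n},h_a)$. Now~(\ref{ratio}) with $b=a$ shows that $h_{2n}$ is a pole, a contradiction.

Hence $\rho^0=\rho^1=1$. Then $P^m-Q^m$ vanishes on the $2n+1$ lines $y=h_b$, and by symmetry on the $2n+1$ lines $\Delta=h_b$. Its degree is at most $2n+2$, so it is zero. $\Box$

\meno{\it Proof of Theorem~\ref{PsiThm}.\/}
Apply Lemmas~\ref{fiber} and~\ref{fibers}b and the resolution above. We obtain one basis vector $f_j$ for each weight $h_j$ of the fiber. Since $2h_j\equiv\lceil j/2\rceil$ modulo~2, in degree $n$ these take values in multiples of the vectors $v^{m_n}_w$. Up to an overall sign, the row of the differential belonging to $f_j$ is $(P^{m_n}_{j,2n-1},\,-P^{m_n}_{j,2n})$.

Proposition~\ref{products} gives the second column. For $n\ge1$ the first column follows from $S_{j,2n-1}S_{2n-1,2n-2}=S_{j,2n}S_{2n,2n-2}$, which yields
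$$ P^0_{j,2n-1}=A_{n-1}P^0_{j,2n},\qquad A_{n-1}P^1_{j,2n-1}=B_{n-1}P^1_{j,2n}.\quad\Box $$

\section{Proofs for $N=2$ and $N=3$} \label{Proofs2}

\subsection{Spectral flow and the odd reflection}
Let $\dh:=\bC e_0\oplus\bC H$, and write $(h,k)$ for weight and charge. The $(0,0)$-space of $\hat\K$ is $\dh$, and the charges of $\hat\K$ are $0$ and $\pm1$. The elements of non-zero charge are spanned by the odd fields $G^\pm_r:=\bX(x^{r+1/2}\theta^\pm)$ with $r\in\half+\bZ$ and, for $N=3$, the even fields $\bX(x^n\theta^\pm\xi_3)$, of weight $n\in\bZ$.

We use two contact transformations. The reflection $\varrho$ exchanges $\theta^+$ and $\theta^-$. The {\em spectral flow\/} $\sigma$ is obtained by exponentiating a multiple of $\bX(\theta^+\theta^-\log x)$. It fixes $x$, multiplies $\theta^\pm$ by $x^{\pm1}$, and multiplies $\xi_3$ and $\omega$ by functions of the form $1+\mathrm{const}\cdot\theta^+\theta^-/x$. Both transformations act compatibly on $\hat\K$ and $V(\Delta)$, so twisting $V(\Delta)$ by either gives an equivalent module. They take $(h,k)$ to $(h,-k)$ and $(h+k,k)$, respectively.

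Let $\db$ be the sum of $\dh$ and the spaces with $h+k/4>0$. For $N=2$, $\db=\dgp$. For $N=3$, $\db$ is the sum of $\dn$ and a Borel subalgebra of $\dg_0$. For an $\dh$-semisimple $\hat\K$-module $V$, put
$$ \cB^i(V;h,k):=H^i(\db,\dh;V\ot\bC_{h,k}). $$

\begin{lemma} \label{odd}
If $h+k/2\ne0$, then $\cB^i(V;h,k)\cong\cB^i(V';h+k-\half,1-k)$, where $V'$ is $V$ twisted by $\varrho\sigma$.
\end{lemma}

\meno{\it Proof.\/}
Let $\db'$ be obtained from $\db$ by replacing $G^-_{1/2}$ with $G^+_{-1/2}$. Then $\dq:=\db+\db'$ is the subalgebra defined by $h+k/2\ge0$. It has the quotient $\dh\oplus\bC G^-_{1/2}\oplus\bC G^+_{-1/2}$, in which the bracket of the two odd elements is a non-zero multiple of $e_0+H/2$.

The $\dq$-module coinduced from the $\db$-module $\bC_{h,k}$ is 2-dimensional, with weights and charges $(h,k)$ and $(h+\half,k-1)$. Since $h+k/2\ne0$, it is irreducible. It is therefore also coinduced from the $\db'$-module $\bC_{h+1/2,k-1}$. Applying Shapiro's lemma twice gives
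$$ \cB^i(V;h,k)\cong H^i(\db',\dh;V\ot\bC_{h+1/2,k-1}). $$
Finally, $\varrho\sigma$ takes $(h,k)$ to $(h+k,-k)$ and maps $\db'$ onto $\db$. $\Box$

\medbreak
For $N=2$, $\varrho$ preserves $\db$. Applying it before the lemma, we get
\begin{equation} \label{flow2}
\cH^i(V\ot\bC_{h,k})\cong\cH^i(V''\ot\bC_{h-k-1/2,\,k+1})\qquad(h\ne k/2),
\end{equation}
where $V''$ is $V$ twisted by $\sigma^{-1}$. This step preserves $h+k^2/2$.

For $N=3$, let $V$ be $\bC$ or $V(\Delta)$, so that $V'\cong V$. Let $J\in\so_3$ have charge~1. On the $\so_3$-module of dimension $2l+1$, the cohomology of $\bC J$ has charge $l$ in degree~0 and charge $-l-1$ in degree~1. So the Hochschild--Serre spectral sequence of $\dn\subset\db$ gives
$$ \cB^i(V;h,-l)\cong\cH^i(V\ot L_l(h))\cong\cB^{i+1}(V;h,l+1) $$
for $l\in\bN$, and $\cB^0(V;h,l+1)=0$. With Lemma~\ref{odd} this yields
\begin{equation} \label{flow3}
\cH^i(V\ot L_l(h))\cong\cH^{i-1}\bigl(V\ot L_l(h-l-\half)\bigr)\qquad(h\ne l/2).
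\end{equation}

\meno{\it Proof of Theorem~\ref{Gonch}bc.\/}
Take $V=\bC$. Every chain of $\dn$ satisfies $h\ge k/2$, and the only chain with $(h,k)=(n/2,n)$ is $(G^+_{1/2})^n$, in degree $n$.

For $N=2$ we may assume that $k\ge0$. Iterating~(\ref{flow2}) leads either to a pair with $h<k/2$, where the cohomology is~$0$, or to some pair $(n/2,n)$, where it is $\bC$ in degree $n$. The latter occurs exactly when $h+k^2/2=T_n$ with $n\ge k$.

For $N=3$, iterating~(\ref{flow3}) leads to negative degrees unless $h=l/2+m(l+\half)$ for some $m\in\bN$. In that case we reach $L_l(l/2)$ after $m$ steps, and so there is one class, in degree $n=l+m$. $\Box$

\subsection{A vanishing theorem}

\begin{prop} \label{vanish}
Suppose that $\cH^i(V(\Delta)\ot\bC_y)\ne0$. Then there exist $a,b\in\bN$ with $a+b\le i$ such that $(y,\Delta)$ is $(T_a,T_b)$ if $N=2$, and $(a/2,b/2)$ if $N=3$.
\end{prop}

\meno{\it Proof.\/}
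For $N=3$, (\ref{flow3}) with $l=0$ shows that $y=a/2$ and $\cH^{i-a}(V(\Delta)\ot\bC_0)\ne0$. Apply Lemma~\ref{swap} and then~(\ref{flow3}) again.

Let $N=2$, and let $V$ be $V(\bC_{h',q})$ twisted by a power of $\sigma$, with $q\in\bN$. We claim that
\begin{equation} \label{bound}
\cH^i(V\ot\bC_{h,k})=0\quad\text{if }q+k>i.
\end{equation}
The charges of $V$ are $q$ and $q\pm1$, and those of $H_i(\dn)$ are at most $i$. So $\cC^i=0$ if $q+k>i+1$. If $q+k=i+1$, an element of $\cC^i$ is a vector of charge $q-1$, its value on $H_i(\dn)_{(i/2,i)}$. The differential of the resolution maps $H_{i+1}(\dn)_{((i+1)/2,\,i+1)}$ onto $G^+_{1/2}\ot H_i(\dn)_{(i/2,i)}$, as this is the only possible image. So a cocycle is annihilated by $G^+_{1/2}$. But each $G^+_r$ is injective on the span of the vectors $x^s\theta^-$, since it contains the term $\half x^{r+1/2}\partial_{\theta^-}$. This proves~(\ref{bound}).

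Now iterate~(\ref{flow2}) starting from $(y,0)$. By~(\ref{bound}) the iteration must stop at some pair $(a/2,a)$. Thus $y=T_a$ and $\cH^i(V(\Delta)\ot\bC_{a/2,a})\ne0$. By Lemma~\ref{swap}, $\cH^i(V(\bC_{a/2,a})\ot\bC_{\Delta,0})\ne0$. Iterate~(\ref{flow2}) again, starting from $(\Delta,0)$. It must stop at some pair $(b/2,b)$, so $\Delta=T_b$, and~(\ref{bound}) gives $a+b\le i$. $\Box$

\subsection{The Ext groups for $N=3$}
We prove Theorem~\ref{Ext23}b. By Lemmas~\ref{fiber} and~\ref{fibers}a we must compute the cohomology of the quotient $\overline\cC:=\cC(\oV(\Delta)\ot\bC_y)$ of $\cC:=\cC(V^\bZ(\Delta)\ot\bC_y)$. Here $\Delta+y=p-\half$, and $x^s\xi^I$ has weight $p-\half+s+|I|/2$. Thus $\overline\cC=0$ unless $2p\in\bN$, which we now assume. By Proposition~\ref{vanish}, $\cC$ is exact in degrees $\le2p-2$.

Each half-integral or integral weight space of $V^\bZ(\Delta)\ot\bC_y$ is $L_0\oplus L_1$. So by Theorem~\ref{Gonch}c, $\cC^n$ has a basis consisting of a cochain $a_n$ supported on $L_0(n/2)$ and, for $n\ge1$, a cochain $b_n$ supported on $L_1(3n/2-1)$. The quotient $\overline\cC$ retains those whose values have $s<0$. These are the $a_n$ with $n\le2p-2$ or $n=2p$, and the $b_n$ with $n\le n_0:=\lfloor(2p+1)/3\rfloor$.

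Let $\psi:=\bX(\xi_1\xi_2\xi_3)$, so that $\dn_{1/2}=\bC\psi\oplus L_1$. The lowest weight of $H_n(\dn)$ is $n/2$. Hence the differential of the resolution maps $L_0\subset H_{n+1}(\dn)$ to a line of $\so_3$-invariants in $\dn_{1/2}\ot H_n(\dn)_{n/2}$. This line is $\psi\ot L_0$. For $n\ne1$ there is no other. For $n=1$ it must be a relation in $\dU(\dn)$, and $\psi^2=0$ while $\sum\bX(x\xi_i)^2\ne0$.

Therefore the $b_n$ span a subcomplex, and the $a_{n+1}$-component of $da_n$ is given by $\psi$. Now $\psi(x^s)=-\frac s2x^{s-1}\xi_1\xi_2\xi_3$ and $\psi(x^s\xi_1\xi_2\xi_3)=0$. So this component is non-zero exactly when $n\equiv2p-1$ modulo~2 and $n\ne2p-1$.

If $2p$ is even, rename $a_0$ as $b_0$. In all cases the $b_n$ then span a subcomplex $\cC'$ beginning in a degree congruent to $2p$ modulo~2. In $\cC/\cC'$ the $a_n$ with $n\le2p-2$ cancel in pairs. So $\cC/\cC'$, and with it $\cC'$, is exact in degrees $\le2p-2$. Hence $db_n\ne0$ for $n\le2p-2$ exactly when $n\equiv2p$ modulo~2.

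For $p=0$, $\overline\cC$ is spanned by $b_0$. For $p>0$ we have $n_0\le2p-1$. The image of $\cC'$ in $\overline\cC$ therefore has one class, $b_{n_0}$, if $n_0\equiv2p$ modulo~2, and none otherwise. This congruence holds exactly when $2p=3n_0$. The quotient of $\overline\cC$ by this image has the single class $a_{2p}$, and there is no connecting map because $2p>n_0$. $\Box$

\subsection{The Ext groups for $N=2$}
Let $\cC:=\cC(V(\Delta)\ot\bC_y)$, and put $s_i:=T_i-\Delta-y$. By Theorem~\ref{Gonch}b, an element of $\cC^i$ maps the generator of $H_i(\dn)$ of charge~$0$ to a combination of $x^{s_i}$ and $\theta^+\theta^-x^{s_i-1}$. For $i\ge1$, it maps those of charge $\pm1$ to multiples of $\theta^\pm x^{s_i-1}$. Since $T_a+T_b\le T_{a+b}$, Proposition~\ref{vanish} gives:
\begin{equation} \label{exact2}
\text{if }\Delta+y\ge T_n,\text{ then $\cC$ is exact in degrees }<n.
\end{equation}

The reflection $\varrho$ acts on the generator of charge~$0$ by $(-1)^i$. Indeed, computing the Lefschetz number on chains and using Gauss's identity,
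$$ \sum_i(-1)^i\operatorname{tr}\bigl(\varrho\,t^{e_0}\,|\,H_i(\dn)\bigr)=\prod_{j\ge1}\frac{1-t^{2j}}{1-t^{2j-1}}=\sum_{i\ge0}t^{T_i}. $$
So $\cC$ is the sum of its $\varrho$-eigenspaces $\cC_\ep$, $\ep=\pm1$, and $\cC^i_\ep$ has the following basis. For $i\ge1$ there is a cochain $a_i$ supported in charges $\pm1$. For all $i$ there is a cochain $b_i$ supported in charge~$0$, with value $x^{s_i}$ if $\ep=(-1)^i$ and $\theta^+\theta^-x^{s_i-1}$ otherwise. In these bases the differential is polynomial in $(\Delta,y)$.

\begin{lemma} \label{edge}
If $n\ge1$, $\Delta+y=T_n$, and $\ep=(-1)^n$, then the $a_n$-component of $d:\cC^{n-1}_\ep\to\cC^n_\ep$ is non-zero.
\end{lemma}

\meno{\it Proof.\/}
We first treat $\Delta=0$. The kernels of the operators $\partial_{\theta^\mp}-\theta^\pm\px$ are submodules $\Phi^\pm$ of $V(0)$, spanned by the functions $x^s\mp s\theta^+\theta^-x^{s-1}$ and $\theta^\pm x^s$. They are exchanged by $\varrho$, and they are complementary in every $\dh$-eigenspace except the one containing~$1$. Let $\Gamma$ be $\pm1$ on $\Phi^\pm$ in the other eigenspaces. It commutes with $\dU(\dn)$ and anticommutes with $\varrho$. So where it is defined it identifies $\cC_+$ with $\cC_-$, sending $a_i$ to $\pm a_i$, and $x^{s_i}$ to $-s_i\theta^+\theta^-x^{s_i-1}$.

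At $(\Delta,y)=(0,T_n)$, $\Gamma$ is defined in degrees $<n$ and on $a_n$. By~(\ref{exact2}), $d$ is non-zero on $\cC^{n-1}_{-\ep}$. Its $b_n$-component is a coefficient of $\theta^+\theta^-x^{-1}$, which is zero by the invariance of the residue. Hence its $a_n$-component is non-zero, and $\Gamma$ gives the lemma at this point.

We pass to all $\Delta$ by counting degrees. Put $\delta(a_i):=T_i$. Put $\delta(b_i):=T_i$ if its value is $x^{s_i}$, and $T_i+1$ otherwise. An element of $\dn$ of weight $h$ takes $x^s\xi^I$ to monomials $x^{s'}\xi^{I'}$, with coefficients whose degree in $(s,\Delta)$ is at most $h+(|I'|-|I|)/2$. This bound is attained only by $\bX(x^2)$ and the $\bX(x\xi_j)$, whose terms of top degree are
$$ x(x\px+2\Delta),\qquad \half x\partial_{\xi_j}+\half\xi_j(x\px+2\Delta). $$
Here $x\px+2\Delta$ acts by $\Delta-y$ plus a constant. It follows that the entry of $d$ from a basis vector $e$ to a basis vector $e'$ has degree at most $\delta(e')-\delta(e)$, and that its part of this degree is a constant times a power of $\Delta-y$. These constants form complexes $\cC^\infty_\pm$. Applying $\Gamma$ at $\Delta=0$ and letting $y\to\infty$ shows that $\cC^\infty_+\cong\cC^\infty_-$.

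We now prove the lemma by induction on $n$, together with the statement that $\cC^\infty_\pm$ are exact in degrees $<n$. On the line $\Delta+y=T_n$, the complex $\cC_\ep$ extends to a complex of vector bundles on $\bP^1$. Each basis vector $e$ spans a line bundle of degree $\delta(e)$, and the fiber at infinity is $\cC^\infty_\ep$. By~(\ref{exact2}) and induction, every fiber is exact in degrees $\le n-2$. So for $i\le n-1$ the cokernel of $d$ in $\cC^i_\ep$ is a line bundle.

Its degree $\kappa_i$ satisfies $\kappa_0=\delta(b_0)$ and $\kappa_i=\delta(a_i)+\delta(b_i)-\kappa_{i-1}$. Thus $\kappa_i=T_i$ if $\ep=(-1)^i$, and $\kappa_i=T_{i+1}$ otherwise. In particular $\kappa_{n-1}=T_n=\delta(a_n)$. The $a_n$-component of $d$ is therefore a map between line bundles of the same degree. It is non-zero at $\Delta=0$, so it vanishes nowhere. This proves the lemma. At infinity it shows that $\cC^\infty_\ep$, and hence also $\cC^\infty_{-\ep}$, is exact in degree $n-1$. $\Box$

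\meno{\it Proof of Theorem~\ref{Ext23}a.\/}
Here $\Delta+y=p$ and $s_i=T_i-p$. The complex $\cC(\oV(\Delta)\ot\bC_y)$ is zero unless $p\in\bN$. In that case it is the quotient of $\cC$ retaining the cochains whose values are negative powers of $x$.

If $T_n<p<T_{n+1}$, it is the truncation of $\cC$ to degrees $\le n$. Each $\cC_\ep$ has dimensions $1,2,2,\ldots$, so by~(\ref{exact2}) each contributes exactly one class, in degree $n$.

If $p=T_n$, the same is true of $\cC_{-\ep}$, where $\ep=(-1)^n$. In $\cC_\ep$ the vector $b_n$ is deleted as well. What remains is zero if $n=0$, and is exact by~(\ref{exact2}) and Lemma~\ref{edge} if $n\ge1$. $\Box$

\end{document}
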